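\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\begin{document}
\begin{center}
\textbf{A Ghost-Free Geometric Lagrangian for the DSR Particle in $\kappa$-Minkowski Spacetime}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vskip 1.5cm
\noindent{\bf Abstract:}\\
We give an explicit reparameterization invariant Lagrangian, built from the four spacetime coordinates alone, for the Magueijo-Smolin particle of Doubly Special Relativity (DSR). Although it depends on the acceleration, its extremals are exactly the timelike straight lines. For every positive mass its Dirac brackets are those of $\kappa$-Minkowski phase space, with no gauge fixing and no redefinition of the coordinates.

We prove that a Lagrangian without accelerations cannot have this symplectic structure, and that one affine in the acceleration can have it only at the cost of spurious solutions. Among Lagrangians involving only the radial acceleration, ours is locally unique.

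The construction extends to general isotropic dispersion relations and phase spaces. It retains three degrees of freedom under minimal coupling to a weak electromagnetic field of arbitrary shape.

\newpage
Doubly Special Relativity (DSR) \cite{am} adds an invariant energy $\kappa$ to relativistic kinematics. It is usually accompanied by a deformed dispersion relation, such as that of Magueijo and Smolin (MS) \cite{mag}, and by a Non-Commutative (NC) spacetime of $\kappa$-Minkowski type \cite{kap,kow}. It is natural to ask for a single worldline Lagrangian, depending only on the coordinates, that produces both.

Ghosh \cite{g1} proposed such a Lagrangian. It yields the MS relation and, after a momentum dependent change of coordinates, a mixture of the $\kappa$-Minkowski and Snyder \cite{sn} algebras. The mixture is purely $\kappa$-Minkowski only for $m=\kappa$. Moreover, the Hamiltonian of that model is a combination of two second class constraints, so both multipliers must vanish and the particle does not move. The later model \cite{g2} does move, but its NC brackets come from a gauge choice, and Chatterjee and Gangopadhyay \cite{cg} found that reparameterizations do not turn them into the $\kappa$-Minkowski algebra.

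The closest earlier work is that of Ghosh and Pal \cite{gp}. They obtained the $\kappa$-Minkowski brackets from a first order action in $x$ and $p$, and also proposed a higher derivative form in $x$ alone. The first order action contains the derivative of the energy, however, so its momenta are not auxiliary variables. Replacing them by their on-shell values in terms of $\dot x$ gives a Lagrangian affine in the acceleration, and we shall see that this has additional, accelerated solutions.

The same difficulty is familiar in NC mechanics generally. An ordinary Lagrangian gives commuting coordinates \cite{hs}. The usual remedies add variables \cite{der}, pass to commuting Darboux coordinates \cite{gk}, or admit accelerations together with ghost modes \cite{lsz,aca}. To our knowledge, two problems remain open:\\
(i) to find a Lagrangian in the $\kappa$-Minkowski coordinates themselves that has the correct brackets and {\it exactly} the correct solutions;\\
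(ii) to do so for other DSR models, and to couple it to an external field without releasing a ghost.

We solve (i) globally and in closed form. We solve (ii) for isotropic models near inertial motion, under explicit non-degeneracy conditions. The removal of a ghost by a degeneracy is an idea from the theory of degenerate higher order systems \cite{deg}. What is new here is a degenerate Lagrangian that realizes the prescribed NC structure.

Section I presents the Lagrangian and its constraint analysis, which form the main result. Section II treats symmetries, gauge independence and optimality. Section III derives the general construction from a first order Lagrangian and includes external fields. Section IV is a summary.

\vskip .5cm\noindent{\bf Section I: The Ghost-Free Geometric Lagrangian}\vskip .2cm
We use the signature $(+,-,-,-)$, write $(ab)=a^\mu b_\mu$, and set
$$
\eta^\mu=(1,\vec 0),\qquad \ell=1/\kappa,\qquad E=(\eta p),\qquad W=1-\ell E .
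$$
The MS mass shell ${\cal S}$ is
\begin{equation}
\psi(p)\equiv p^2-m^2W^2=0,\qquad 0<E<\kappa . \label{ms}
\end{equation}
Its points are $p=E(1,\vec v)$, with $|\vec v|<1$, $E=m\gamma/(1+\ell m\gamma)$ and $\gamma=(1-v^2)^{-1/2}$. We shall need the function
\begin{equation}
G(E)=-\kappa\ln W-E,\qquad G'=\frac{\ell E}{W},\qquad 1+G'=\frac1W . \label{G}
\end{equation}
On $0<E<\kappa$ it is increasing and convex, and it diverges as $E\to\kappa$.

For a smooth future directed timelike curve $x(\tau)=(t,\vec x)$ define
\begin{equation}
z=\frac{(x\dot x)}{(\eta\dot x)},\qquad \xi^\mu=x^\mu-z\eta^\mu . \label{z}
\end{equation}
Since $(\xi\dot x)=0$, we have $\xi^2<0$ whenever $\vec x\neq0$. With $\vec v=d\vec x/dt$ and $s=\vec x\cdot d\vec v/dt$,
$$
z=t-\vec x\cdot\vec v,\qquad dz/dt=1-v^2-s .
$$
We call the curve {\it admissible} if $\dot z>0$. This is an open condition, and all timelike straight lines satisfy it. On admissible curves our Lagrangian is
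\begin{equation}
\boxed{\;L(x,\dot x,\ddot x)=\max_{p\in{\cal S},\ (\xi p)=0}\left[-(p\dot x)-G(E)\,\frac{d}{d\tau}\frac{(x\dot x)}{(\eta\dot x)}\right].\;} \label{L}
\end{equation}
The action $\int L\,d\tau$ is manifestly reparameterization invariant. The maximum is evaluated in (\ref{closed}) below.

\vskip .3cm\noindent{\bf Theorem 1.} {\it Let $m>0$ and $\kappa>0$.\\
(a) The maximum in (\ref{L}) is attained at a unique $p$. The function $L$ is real analytic for $\vec x\neq0$ and continuously differentiable at $\vec x=0$.\\
(b) The admissible extremals of $L$ are exactly the timelike straight lines. On them the canonical momentum is this maximizing $p$, and so obeys (\ref{ms}).\\
(c) The model has one first class and two second class constraints, and three degrees of freedom. Eliminating the second class pair (\ref{chi}), with no gauge condition, leaves the constraint $\psi\approx0$ and the Dirac brackets}
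\begin{equation}
\begin{gathered}
\{x^\mu,x^\nu\}^*=\frac1\kappa(x^\mu\eta^\nu-x^\nu\eta^\mu),\\
\{x^\mu,p^\nu\}^*=-g^{\mu\nu}+\frac1\kappa\eta^\mu p^\nu,\qquad \{p^\mu,p^\nu\}^*=0 .
\end{gathered}\label{km}
\end{equation}
The algebra (\ref{km}) is the $\kappa$-Minkowski phase space of \cite{gm,gp}. The version of it used in \cite{g1} is recovered in Section II. We prove the theorem first for $\vec x\ne0$ and treat $\vec x=0$ at the end.

\vskip .2cm\noindent{\it The maximum.} Take $\tau=t$. Split vectors into parts along and perpendicular to $\hat x=\vec x/|\vec x|$, and put $v_r=\hat x\cdot\vec v$ and $c=\sqrt{1-v_r^2}$. The condition $(\xi p)=0$ says $\hat x\cdot\vec p=Ev_r$. We must therefore maximize
\begin{equation}
\Phi=\vec p_\perp\cdot\vec v_\perp-c^2E-G(E)\,\dot z,\qquad\text{where}\quad \vec p_\perp^{\;2}=c^2E^2-m^2W^2 . \label{phi}
\end{equation}
The right side of the last relation has positive derivative in $E$. It thus defines $E$ as an analytic function on the disc $|\vec p_\perp|<c\kappa$, with $E\to\kappa$ at the boundary.

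Now $|\vec p_\perp|=\sqrt{(cE-mW)(cE+mW)}$ is the geometric mean of two non-proportional affine functions of $E$, so its second derivative is negative. It follows that $E(\vec p_\perp)$ has a positive definite Hessian. (At $\vec p_\perp=0$ this follows from $dE/d\vec p_\perp^{\;2}>0$.) Since $\dot z>0$, the Hessian of $\Phi$ is negative definite, and $\Phi\to-\infty$ at the boundary. Hence $\Phi$ has exactly one critical point, a non-degenerate maximum, which depends analytically on $(\vec v,\hat x,s)$.

Explicitly, put $cE=mW\cosh\alpha$ and $|\vec p_\perp|=mW\sinh\alpha$. Then
\begin{equation}
\begin{gathered}
L=mW\left(|\vec v_\perp|\sinh\alpha-c\cosh\alpha\right)+\kappa\left(\ln W+1-W\right)\dot z,\\
W=\frac{c}{c+\ell m\cosh\alpha},
\end{gathered}\label{closed}
\end{equation}
where $\alpha\geq0$ is the unique root of
$$
|\vec v_\perp|\,(c\cosh\alpha+\ell m)=\sinh\alpha\left(c^2+\frac{\ell m\dot z}{c}\cosh\alpha\right).
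$$
This is a quartic equation for $e^\alpha$, so $L$ is expressible by radicals and one logarithm. For large $\kappa$,
$$
L=-m\sqrt{1-v^2}+\frac{m^2}{2\kappa}\left(1+\frac{s}{1-v^2}\right)+O(\kappa^{-2}).
$$

For $s=0$ the maximizer is $p=E(1,\vec v)$. Indeed, at this point $\dot x=p/E$ and $\dot z=m^2W^2/E^2$. Variations along ${\cal S}$ obey $(p\,\delta p)=-\ell m^2W\delta E$, and so $-(\dot x\,\delta p)-G'\dot z\,\delta E=0$. Taylor's formula in $s$ now gives
\begin{equation}
L=L_{\rm aff}+s^2R(\vec v,\hat x,s),\qquad L_{\rm aff}=-(E+G)(1-v^2)+G\,s . \label{aff}
\end{equation}
Here $R$ is analytic, and in $L_{\rm aff}$ the energy is $E=m\gamma/(1+\ell m\gamma)$.

\vskip .2cm\noindent{\it Canonical form.} Return to a general parameter $\tau$. Treat $z$ as an independent variable, keep $\xi=x-z\eta$, and consider
\begin{equation}
L_1=-(p\dot x)-G(E)\dot z-\lambda(\xi\dot x)+\tfrac12\lambda_1\psi+\lambda_2(\xi p). \label{L1}
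\end{equation}
Variation of $\lambda$ gives (\ref{z}). Variation of $p,\lambda_1,\lambda_2$ makes $p$ the unique critical point found above and fixes $\lambda_1,\lambda_2$. Variation of $z$ gives $\dot G+\lambda(\eta\dot x)-\lambda_2E=0$, which fixes $\lambda$.

Thus the additional variables are uniquely determined, by their own equations, in terms of $x$ and its derivatives. Substituting them turns $L_1$ into $L$. By the chain rule, the two actions have the same extremals and the same boundary term.

Define $P=p+\lambda\xi$ and $\pi=-G(E)$. Because $(\xi p)=0$,
\begin{equation}
\lambda=\frac{(\xi P)}{\xi^2},\qquad p^\mu=\Pi^{\mu\nu}P_\nu,\qquad \Pi^{\mu\nu}=g^{\mu\nu}-\frac{\xi^\mu\xi^\nu}{\xi^2}. \label{proj}
\end{equation}
With $p$ and $\lambda$ understood in this way, (\ref{L1}) is equivalent to
\begin{equation}
L_2=-(P\dot x)+\pi\dot z-N_1\phi_1-N_2\phi_2,\qquad \phi_1=\psi(p),\quad \phi_2=\pi+G(E). \label{L2}
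\end{equation}
This is the Ostrogradsky form of the model. Its phase space is ten dimensional, with $\{x^\mu,P^\nu\}=-g^{\mu\nu}$ and $\{z,\pi\}=1$. The Hamiltonian is $N_1\phi_1+N_2\phi_2$.

\vskip .2cm\noindent{\it Constraint analysis.} We follow Dirac \cite{dirac}. Differentiating (\ref{proj}) gives
$$
\{x^\mu,p^\nu\}=-\Pi^{\mu\nu},\quad
\{p^\mu,p^\nu\}=\frac{\xi^\mu p^\nu-\xi^\nu p^\mu}{\xi^2},\quad
\{p^\mu,\pi\}=\lambda\Pi^{\mu\nu}\eta_\nu+\frac{E\xi^\mu}{\xi^2}.
$$
Introduce the vectors
$$
n=\frac12\frac{\partial\psi}{\partial p}=p+\ell m^2W\eta,\qquad k=\frac{\xi-\ell(\eta\xi)p}{\xi^2}.
$$
They satisfy $(np)=\psi+m^2W$ and $(n\xi)=\ell m^2W(\eta\xi)$, and hence $(nk)\approx0$. Using (\ref{G}) we find
\begin{equation}
\{p,\phi_1\}\approx2m^2W\,k,\qquad \{p,\phi_2\}=\lambda\,\Pi\eta+\frac EW\,k . \label{pphi}
\end{equation}
The function $G$ was chosen so that the same vector $k$ appears in both brackets. As a result,
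\begin{equation}
\{\phi_1,\phi_2\}\approx2\lambda\,(n\Pi\eta)=2\lambda\left[E+\ell m^2W\left(1-\frac{(\eta\xi)^2}{\xi^2}\right)\right]. \label{key}
\end{equation}
The square bracket is strictly positive, since $\xi^2<0$. Also $N_2=\dot z>0$. Therefore $\dot\phi_1=N_2\{\phi_1,\phi_2\}=0$ forces $\lambda=0$, and there is no other branch. This secondary constraint, $(\xi P)\approx0$, removes the ghost. It also gives $P=p$.

Since $\{p,(\xi P)\}=p$ and $\{(\xi P),\pi\}=-(\eta P)$, the secondary constraint is preserved precisely when
\begin{equation}
2m^2W N_1+\frac EW N_2=0 . \label{mult}
\end{equation}
The algorithm ends here. From (\ref{pphi}) and (\ref{mult}),
$$
\dot p=0,\qquad \dot x=-\Pi\,(2N_1n+N_2G'\eta)=-2N_1\,p .
$$
Every admissible extremal is therefore a straight line.

Conversely, take any $x$ with $\vec x\neq0$ and any $p\in{\cal S}$. The values $P=p$, $z=(xp)/E$ and $\pi=-G(E)$ satisfy all the constraints. For any $N_1<0$, with $N_2>0$ given by (\ref{mult}), the Hamiltonian flow preserves them. So every timelike straight line occurs.

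\vskip .2cm\noindent{\it Dirac brackets.} From now on we write $p$ for the canonical variable $P$, and $E$ for $(\eta P)$. The three constraints are equivalent to $\psi(p)\approx0$ and
\begin{equation}
\chi_1=(xp)-zE\approx0,\qquad \chi_2=\pi+G(E)\approx0 . \label{chi}
\end{equation}
Their brackets are
$$
\{\chi_1,\chi_2\}=-E/W\neq0,\qquad \{\chi_1,\psi\}\approx-2m^2W,\qquad \{\chi_2,\psi\}=0 .
$$
Thus $\chi_1,\chi_2$ are second class and $\psi-(2m^2W^2/E)\chi_2$ is first class. There are $(10-2-2)/2=3$ degrees of freedom. The pair (\ref{chi}) only eliminates $z$ and $\pi$, and puts no condition on $(x,p)$. Its Dirac bracket is
$$
\{A,B\}^*=\{A,B\}+\frac WE\Big(\{A,\chi_1\}\{B,\chi_2\}-\{A,\chi_2\}\{B,\chi_1\}\Big).
$$
Inserting
$$
\{x,\chi_1\}=-\xi,\quad \{x,\chi_2\}=-\frac{\ell E}{W}\eta,\quad \{p,\chi_1\}=p,\quad \{p,\chi_2\}=0
$$
gives (\ref{km}).

\vskip .2cm\noindent{\it The points $\vec x=0$.} Here $\xi=0$ and $s=0$, and the maximum in (\ref{L}) runs over all of ${\cal S}$. The concavity argument applies with $c=1$ and with $\vec p,\vec v$ in place of $\vec p_\perp,\vec v_\perp$. It gives $p=E(1,\vec v)$ and $L=L_{\rm aff}$. The remainder $s^2R$ in (\ref{aff}) is $O(|\vec x|^2)$ and its first derivatives are $O(|\vec x|)$, so $L$ is continuously differentiable.

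The first variation of $s^2R$ vanishes on every straight line. Lines that miss $\vec x=0$ are therefore extremals of the smooth Lagrangian $L_{\rm aff}$. By continuity all timelike lines are extremals of $L_{\rm aff}$, and hence of $L$.

Conversely, an admissible extremal has zero acceleration wherever $\vec x\ne0$, and also on any interval where $\vec x\equiv0$. By continuity it has zero acceleration everywhere. The momenta and the brackets (\ref{km}) extend continuously to $\vec x=0$. This proves Theorem 1. \hfill$\square$

\vskip .5cm\noindent{\bf Section II: Symmetries, Gauge Independence and Optimality}\vskip .2cm
The Lagrangian (\ref{L}) is manifestly invariant under rotations and time translations. The remaining symmetries act on its phase space. As observed in \cite{gp}, the variables $Wx$ and $p/W$ are canonical for (\ref{km}), and $\psi=W^2[(p/W)^2-m^2]$. Hence
$$
J^{\mu\nu}=x^\mu p^\nu-x^\nu p^\mu,\qquad T^\mu=p^\mu/W
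$$
are conserved and close on the Poincar\'e algebra. The $J^{\mu\nu}$ generate the deformed Lorentz transformations of the MS model.

Next we relate (\ref{km}) to the algebras of \cite{g1}. A phase space function is defined only up to multiples of the first class constraint. This is the freedom behind the gauge generated NC brackets of \cite{rep,g2}. For any constant $\beta$, let
$$
\tilde x=\left(1+\tfrac12\beta\psi\right)x,\qquad \tilde p=p-\tfrac12\psi\,(\ell\eta+\beta p).
$$
These coincide with $x$ and $p$ on every solution. From $\{x,\psi\}^*=-2(p-\ell\psi\eta)$ we obtain $\{\tilde p^\mu,\tilde p^\nu\}^*=0$ and
\begin{equation}
\begin{aligned}
\{\tilde x^\mu,\tilde x^\nu\}^*&\approx\ell(\tilde x^\mu\eta^\nu-\tilde x^\nu\eta^\mu)+\beta(\tilde x^\mu\tilde p^\nu-\tilde x^\nu\tilde p^\mu),\\
\{\tilde x^\mu,\tilde p^\nu\}^*&\approx-g^{\mu\nu}+\ell(\eta^\mu\tilde p^\nu+\tilde p^\mu\eta^\nu)+\beta\tilde p^\mu\tilde p^\nu .
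\end{aligned}\label{beta}
\end{equation}
For $\beta=0$ we have $\tilde x=x$, and these relations hold strongly. They are then the $\kappa$-Minkowski algebra in the MS base, which \cite{g1} reaches only at $m=\kappa$. For general $\beta$ they form the interpolating $\kappa$-Minkowski--Snyder algebra, now with a free Snyder coefficient. Moreover,
$$
\psi(\tilde p)=W(1-\ell^2m^2-\beta m^2)\,\psi+O(\psi^2).
$$
The change of variables is thus regular near the mass shell unless $\beta=(\kappa^2-m^2)/(\kappa^2m^2)$. This exceptional value is the one in \cite{g1}, and at this value $\psi(\tilde p)$ generates no motion. For every other $\beta$, the MS particle with brackets (\ref{beta}) is described by the same Lagrangian (\ref{L}).

The object that is independent of all such choices is the two-form $d\Theta$ on the constraint surface, where
\begin{equation}
\Theta=-(p\,dx)-G(E)\,d(t-\vec x\cdot\vec v),\qquad p=E(1,\vec v)\in{\cal S}. \label{theta}
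\end{equation}
Its restriction to a fixed spacetime point is
\begin{equation}
d\Theta\big|_{x\ {\rm fixed}}=dG\wedge(\vec x\cdot d\vec v), \label{fib}
\end{equation}
which is non-zero whenever $\vec x\times\vec v\neq0$. Suppose the four $x^\mu$ commuted in some eight dimensional phase space containing this constraint surface. Their level sets would then be Lagrangian submanifolds, and (\ref{fib}) would vanish. So the Snyder term in (\ref{beta}) can be removed, but the noncommutativity as a whole cannot.

This invariant also shows that the form of (\ref{L}) is largely forced. Take $\tau=t$ and work near values $(t,\vec x,\vec v,\dot{\vec v}=0)$ with $\vec x\times\vec v\neq0$. We say that a smooth Lagrangian $L'(t,\vec x,\vec v,\dot{\vec v})$ {\it realizes the MS particle} if the straight lines are among its extremals and its Ostrogradsky two-form, restricted to them, is $d\Theta$.

\vskip .3cm\noindent{\bf Theorem 2.} {\it Let $L'$ realize the MS particle.\\
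(a) $L'$ depends on the acceleration.\\
(b) If $L'$ is affine in the acceleration, each initial position and velocity admits a two-parameter family of extremals.\\
(c) If $L'$ depends on the acceleration only through $s=\vec x\cdot\dot{\vec v}$, and all its extremals are straight lines, then locally $L'$ equals (\ref{L}) up to a total derivative.}

\vskip .2cm\noindent{\it Proof.} Put $\vec B=\partial L'/\partial\dot{\vec v}$. On straight lines the Ostrogradsky one-form is
$$
\Theta'=L'\,dt+\Big(\frac{\partial L'}{\partial\vec v}-\frac{d\vec B}{dt}\Big)\cdot(d\vec x-\vec v\,dt)+\vec B\cdot d\vec v .
$$
If $\vec B=0$, then $d\Theta'$ vanishes at fixed $x$, contradicting (\ref{fib}). This proves (a), which is the obstruction of \cite{hs}.

In general, $\Theta'=\Theta+dF(t,\vec x,\vec v)$ locally. Evaluate both sides on $(dt,d\vec x,d\vec v)=(1,\vec v,\dot{\vec v})$. This shows that the first order Taylor polynomial of $L'-dF/dt$ in $\dot{\vec v}$ is $L_{\rm aff}$. We subtract $dF/dt$ from $L'$. In case (c), $\partial F/\partial\vec v$ is parallel to $\vec x$, so the subtraction preserves the hypothesis.

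In case (b) we now have $L'=L_{\rm aff}$ and $\vec B=G\vec x$. The coefficient of the third derivative in the Euler-Lagrange equations is $\partial B_i/\partial v_j-\partial B_j/\partial v_i$, a non-zero multiple of $x_iv_j-x_jv_i$. Consider curves in the plane spanned by the initial $\vec x$ and $\vec v$. The equation normal to this plane holds by reflection symmetry. The two equations within the plane can be solved for the third derivatives. The initial acceleration in the plane is therefore free, which proves (b).

For (c), use the coordinates $\rho=|\vec x|^2/2$ and $\hat x$. Then $L'$ is of second order in $\rho$ and of first order in $\hat x$. Fix $(t,\vec x,\dot\rho)$ and let $y=(\vec v_\perp,\ddot\rho)$, where $\ddot\rho=v^2+s=1-\dot z$.

If the Hessian of $L'$ in $y$ were invertible on an open set, $L'$ would be regular there in Ostrogradsky's sense. An extremal would then pass through each point of that set, including points with $s\ne0$. So the Hessian has rank at most two. On the surface $s=0$, equation (\ref{phi}) gives
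$$
\nabla_yL'=\nabla_yL=(\vec p_\perp,G),\qquad K\equiv y\cdot\nabla_yL'-L'=c^2E+G,
$$
and $\vec p_\perp=E\vec v_\perp$ is a coordinate on this surface. The rank is therefore exactly two nearby.

Define $\vec p_\perp=\partial L'/\partial\vec v_\perp$ off the surface as well. By the constant rank theorem, $\partial L'/\partial\ddot\rho$ is a function of $\vec p_\perp$ alone. So is $K$, because $dK=y\cdot d(\nabla_yL')$. Both functions are fixed by their values at $s=0$. Hence $L'=\Phi(\vec p_\perp)$, and the identity for $dK$ says that $\vec p_\perp$ is a critical point of $\Phi$. That point is unique, so $L'=L$. \hfill$\square$

\vskip .5cm\noindent{\bf Section III: Other DSR Models and External Fields}\vskip .2cm
We now derive the construction from a first order Lagrangian, in a form that covers other models. Consider a Poisson algebra with
$$
\{p^\mu,p^\nu\}=0,\qquad \{x^\mu,p^\nu\}=M^{\mu\nu}(p),
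$$
where $M$ is invertible and $\{x^\mu,x^\nu\}$ is linear and homogeneous in $x$, with coefficients depending on $p$. The canonical, Snyder and $\kappa$-Minkowski phase spaces, in any base, are of this type. Let $C(p)=0$ be a regular mass shell. We assume that the algebra and the shell are invariant under spatial rotations and reflections. We also assume that the velocity $\vec u=\{\vec x,C\}/\{t,C\}$ is a coordinate on the part of the shell considered.

Define $y_\nu$ by $x^\mu=M^{\mu\nu}y_\nu$, so that $\{y_\nu,p^\rho\}=\delta_\nu^\rho$. By the Jacobi identity $\{y_\mu,y_\nu\}$ is independent of $y$. It is also linear and homogeneous in $y$, so it vanishes. The symplectic potential is therefore
$$
-y_\nu dp^\nu=-t\,\omega_0-\vec x\cdot\vec\omega,
$$
where $\omega_0$ and $\vec\omega$ are one-forms on momentum space.

On the constraint surface, the direction $dx\propto(1,\vec u)$, $dp=0$ is null for the two-form. This gives $\omega_0=-\vec u\cdot\vec\omega$. Isotropy gives
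$$
\vec\omega=a(q)\,d\vec u+b(q)\,\vec u\,dq,\qquad q=u^2/2 .
$$
These three forms span the cotangent space of the shell, so $a\neq0$ and $a+bu^2\neq0$. In this section a prime denotes $d/dq$. Define $\varepsilon(q)$ and $\Gamma(q)$ by
$$
\varepsilon'=a+bu^2,\qquad \Gamma'=b-a' .
$$
Adding $d[(a+\Gamma)\,\vec x\cdot\vec u-\varepsilon t]$ to the potential brings it to the normal form
\begin{equation}
\Theta=a\,\vec u\cdot d\vec x-\varepsilon\,dt+\Gamma\,d(\vec x\cdot\vec u). \label{nf}
\end{equation}
For the MS particle $a=E$, $\Gamma=G$ and $\varepsilon=E+G$, which gives (\ref{theta}).

The only velocity component that is differentiated in (\ref{nf}) is $\vec x\cdot\vec u$. We identify this one component with $\vec x\cdot\dot{\vec x}$ and eliminate the other two variationally. With $\tau=t$ the result is
\begin{equation}
L=\mathop{\rm crit}_{\vec u:\ \vec x\cdot\vec u=\vec x\cdot\dot{\vec x}}\left[a\,\vec u\cdot\dot{\vec x}-\varepsilon+\Gamma\,\frac{d}{dt}(\vec x\cdot\dot{\vec x})\right], \label{Lg}
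\end{equation}
where ``crit'' means the value at the critical point near $\vec u=\dot{\vec x}$. Multiplication by $dt/d\tau$ gives the reparameterization invariant form. Set
$$
\sigma=\vec u_\perp^{\,2},\qquad \Delta_j=a+(a'+j\Gamma')\,\sigma,\qquad j=0,1,2 .
$$

\vskip .2cm\noindent{\bf Theorem 3.} {\it Work near an inertial state with $\vec x\neq0$ and $\Delta_0\Delta_1\Delta_2\neq0$.\\
(a) The Lagrangian (\ref{Lg}) is smooth. Its extremals are exactly the straight lines, and its Ostrogradsky two-form is $d\Theta$.\\
(b) Add the coupling $e(\vec A\cdot\dot{\vec x}-A^0)$, with an arbitrary potential $A^\mu(t,\vec x)$. If the field strength and its first derivatives are sufficiently small, the Euler-Lagrange equations are equivalent to a first order system in normal form for the six variables $(\vec x,\vec u)$. There are thus still three degrees of freedom.}

\vskip .2cm\noindent{\it Proof.} Put $\vec\delta=\dot{\vec x}-\vec u$. The $\vec u$-gradient of the bracket in (\ref{Lg}) is
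$$
a\,\vec\delta+\big[a'\,\vec u\cdot\vec\delta+\Gamma'(\dot{\vec x}^{\,2}-u^2+s)\big]\vec u .
$$
It vanishes at $\vec\delta=0$, $s=0$. The Hessian there, restricted to the plane perpendicular to $\vec x$, has determinant $a\Delta_2\ne0$. By the implicit function theorem, $L$ is well defined and smooth.

As in Section I, the coupled model is equivalent to
$$
\hat L=a\,\vec u\cdot\dot{\vec x}-\varepsilon+\Gamma\frac{d}{dt}(\vec x\cdot\vec u)+\lambda\,\vec x\cdot\vec\delta+e(\vec A\cdot\dot{\vec x}-A^0),
$$
because the equations for $\vec u$ and $\lambda$ determine these variables. Let $\vec f=e(\vec{\cal E}+\dot{\vec x}\times\vec{\cal B})$ be the Lorentz force, and let $Y=b\,\vec u\cdot\vec\delta+\Gamma'\,\vec x\cdot\dot{\vec u}$. Variation of $\lambda$, $\vec u$ and $\vec x$ gives
\begin{align}
\vec x\cdot\vec\delta&=0, \label{e1}\\
a\,\vec\delta+Y\vec u&=(\Gamma'\dot q+\lambda)\,\vec x, \label{e2}\\
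a\,\dot{\vec u}+(b\dot q+\lambda)\,\vec u+\dot\lambda\,\vec x&=\vec f. \label{e3}
\end{align}
Write $\vec u=\vec u_\perp+\mu\vec x$. Multiplying (\ref{e2}) and (\ref{e3}) by $\vec u_\perp$, and using (\ref{e1}), we get
$$
\Delta_1Y=a\Gamma'\,\vec x\cdot\dot{\vec u},\qquad
\Delta_1\dot q=a\mu\,\vec x\cdot\dot{\vec u}-\lambda\sigma+\vec u_\perp\cdot\vec f .
$$
These two relations imply
\begin{equation}
\Delta_1\,(\mu Y-\Gamma'\dot q-\lambda)=-\Delta_0\lambda-\Gamma'\,\vec u_\perp\cdot\vec f . \label{id}
\end{equation}
The radial part of (\ref{e2}) says that the left side vanishes. The transverse part gives $a\vec\delta=-Y\vec u_\perp$, so $\vec u_\perp\cdot(\vec\delta\times\vec{\cal B})=0$. Given the other six equations, the radial part of (\ref{e2}) is therefore equivalent to the algebraic relation
\begin{equation}
\lambda=-\frac{e\Gamma'}{\Delta_0}\;\vec u_\perp\cdot(\vec{\cal E}+\vec u\times\vec{\cal B}). \label{lam}
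\end{equation}

Substitute (\ref{lam}) into those six equations. They become an inhomogeneous linear system for the six unknowns $(\vec\delta,\dot{\vec u})$. Its coefficients depend on $(\vec x,\vec u)$, on the field strength and on the first derivatives of the field strength. At zero field it reads
$$
\vec x\cdot\vec\delta=0,\qquad a\vec\delta_\perp+Y\vec u_\perp=0,\qquad a\dot{\vec u}+b(\vec u\cdot\dot{\vec u})\vec u=0 .
$$
The last equation gives $\dot{\vec u}=0$, since $a(a+bu^2)\ne0$. The first two then give $\vec\delta=0$, since $a\Delta_1\neq0$. So the free extremals are exactly the straight lines. On them $\lambda=0$, and the boundary term of $\hat L$ is $\Theta$. This proves (a).

We have just shown that the linear system is non-singular at zero field, so it remains non-singular for weak fields. It then determines $\dot{\vec x}$ and $\dot{\vec u}$ as smooth functions of $(t,\vec x,\vec u)$. Both $\vec\delta$ and $s=\vec x\cdot\dot{\vec u}-\dot{\vec x}\cdot\vec\delta$ are small, so these solutions lie on the branch used in (\ref{Lg}). This proves (b). \hfill$\square$

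\vskip .2cm
The conditions on $\Delta_j$ always hold at small speeds, where $\Delta_j\to a$. In $\kappa$-Minkowski spacetime they hold much more widely. For the algebra (\ref{km}) with any isotropic mass shell, inverting $M$ gives $\vec\omega=d\vec p+\ell\,\vec p\,dE/W$. Thus
$$
\vec p=a\,\vec u,\qquad \Gamma'=\ell aE'/W .
$$
Suppose that $E<\kappa$, that the velocity points along the momentum, and that energy and speed increase with $|\vec p|$. Then $a>0$, $\Gamma'\geq0$ and $a+a'u^2=d|\vec p|/d|\vec u|>0$. Since $0\le\sigma\le u^2$, all three $\Delta_j$ are positive. Theorem 3 therefore applies at every speed, for every such dispersion relation.

\vskip .5cm\noindent{\bf Section IV: Summary and Open Problems}\vskip .2cm
The Lagrangian (\ref{L}) produces the MS dispersion relation, the $\kappa$-Minkowski brackets and inertial motion from the four coordinates alone. It does so exactly in $\kappa$, for every positive mass, without gauge fixing and without additional solutions. Its non-linear dependence on the acceleration is unavoidable. The same construction applies to other isotropic DSR models and to minimal coupling, the two extensions proposed in \cite{g1}.

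Three questions are not settled here.\\
(i) We have assumed $m>0$. A massless MS worldline does not determine its energy, so an additional variable appears to be needed.\\
(ii) Theorem 3(b) fixes the number of degrees of freedom in a weak field, but does not assert that the brackets (\ref{km}) are unchanged by the field. It would be useful to compare this coupling with the phase space coupling of \cite{pgp}, and to study strong fields.\\
(iii) The uniqueness in Theorem 2(c) concerns Lagrangians that involve only the radial acceleration. We have not classified all ghost-free second order Lagrangians with the two-form $d\Theta$.

\end{document}
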